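\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Memory loss for random intermittent maps]{Short proofs of memory loss
and the almost sure invariance principle for random intermittent maps}
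\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37D25, 37H05}

\begin{abstract}
Dragi\v cevi\'c, Hafouta and Lepp\"anen proved that random LSV maps lose memory
at a polynomial rate governed by the essential infimum of the parameter, and
deduced a quenched almost sure invariance principle (ASIP). We give short proofs
of both theorems. The normalized transfer operators turn out to preserve
monotone functions, and this reduces memory loss to one scalar inequality. No
inducing, distortion estimate or coupling construction is needed. The ASIP
follows from a stationary martingale decomposition on the skew product. Both
results are obtained under weaker hypotheses than before.
\end{abstract}

\maketitle

\section{Introduction}

A chaotic system forgets its initial distribution, and the speed at which it
does so largely determines which limit theorems hold for its Birkhoff sums. When
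the law of motion changes with time, this speed cannot be read off from the
spectrum of a single operator. A basic example is a random dynamical system
\[
T_\omega^n=T_{\sigma^{n-1}\omega}\circ\cdots\circ T_{\sigma\omega}\circ T_\omega ,
\]
driven by an invertible ergodic probability-preserving system
$(\Omega,\mathcal F,\bP,\sigma)$.

We are interested in the case $T_\omega=T_{\beta(\omega)}$, where
\[
T_\beta(x)=\begin{cases}x\bigl(1+(2x)^\beta\bigr),&0\le x<\frac12,\\
2x-1,&\frac12\le x\le1,\end{cases}
\]
is the Liverani--Saussol--Vaienti (LSV) map \cite{LSV}. Because of the neutral
fixed point, correlations for a single map decay only like $n^{1-1/\beta}$
\cite{Y,Gou}. Time-dependent compositions were treated in \cite{AHNTV,KL1}, with
rates set by the largest parameter. In a random composition the small parameters
prevail instead; see \cite{BBR} for independent maps and \cite{KL2} for ergodic
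driving.

Limit theorems require control of the random constant in such estimates. To fix
notation, let $\mu_\omega$ be the equivariant measures, let $L_\omega$ be the
transfer operator of $T_\omega$ from $\mu_\omega$ to $\mu_{\sigma\omega}$, and
put $L^n_\omega=L_{\sigma^{n-1}\omega}\cdots L_\omega$ and
$[g]_\omega=g-\mu_\omega(g)$. Define
\begin{equation}\label{eq:E}
\cE_\omega^{k,n}(g_1,g_2)
=\bigl[L_\omega^n\bigl(g_2\,L^k_{\sigma^{-k}\omega}g_1\bigr)\bigr]_{\sigma^n\omega},
\qquad k\ge0,\ n\ge1 .
\end{equation}
The central result of Dragi\v cevi\'c, Hafouta and Lepp\"anen
\cite[Theorem 24]{DHL} says that if $\bP(\beta\le\gamma)>0$, then the $L^1$ norm
of \eqref{eq:E} is $O(n^{1-1/\gamma})$ for Lipschitz $g_1,g_2$. The constant is
a power of the time needed for the frequency of the parameters below $\gamma$ to
settle. Their proof induces on $[\frac12,1]$, uses distortion bounds to
propagate a class of regular measures, imports a coupling decomposition from
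\cite{KL2}, and estimates the tail of a random sum of dependent return times.

Our main purpose is to prove this result, in the stronger form of
Theorem~\ref{thm:ml}, by an elementary argument. We show that the normalized
transfer operators map decreasing functions to decreasing functions. The minimum
of such an iterate is then its value at $1$, and it suffices to estimate the gap
$\Delta_n$ between the mean and the minimum. The amount by which the gap shrinks
in one step bounds everything that the right branch sends back towards the
neutral point. This gives the inequality \eqref{eq:key} for $\Delta_n$, which
can be solved in a few lines. The proof is in Appendix~A. It uses calculus and
the ergodic theorem, and is independent of the rest of the paper.

The other long argument in \cite{DHL} derives the ASIP from memory loss
\cite[Theorem 9]{DHL}. Following Su \cite{Su}, it uses a time-dependent
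martingale decomposition and estimates five error terms in the quadratic
variation. In Section~\ref{sec:asip} we work on the skew product, where the
decomposition is stationary and one identity handles the quadratic variation.
The only substantial outside result is the Scott--Huggins embedding \cite{SH},
which is also used in \cite{DHL}. Two restrictions on the exponents disappear as
a by-product.

Several ingredients have precedents. Cones of decreasing densities go back to
\cite{LY,LSV}, and \cite{CL} couples such densities for random convex maps by
subtracting constants. For a single intermittent map, the normalized operator
was studied on functions of bounded variation in \cite{DGM}. The closest result
to our monotonicity lemma is due to Korepanov and Wei \cite[Lemma 2.1]{KW}. For
a single LSV map, also in the infinite measure range, they show that
monotonicity relative to the invariant density is preserved, provided the
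logarithmic derivatives of the two branch contributions are ordered. They derive
this ordering from log-convexity of the density, which is verified on small
parameter intervals by rigorous numerics \cite{KWW}. We prove the ordering by
hand, for all sequences of parameters in $(0,1]$, and use it differently. The
preimage bound \eqref{eq:pre} is known \cite{KL2,W}. Summing it over the past,
and splitting time at a fixed proportion, are devices from \cite{KL2,DHL}. In
Section~\ref{sec:asip} we use Gordin's decomposition \cite{Gor}, applied a
second time to the quadratic variation as in \cite{KKM}. Appendix~B is a version
of an argument from \cite{CM,Su}.

The monotonicity argument uses the shape of the LSV maps, so it does not replace
the abstract coupling theorem of \cite{KL2} for other families, such as Pikovsky
maps. We also do not revisit the moment bounds, central limit theorems and
annealed results of \cite{DHL}, which take memory loss as an input.

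\section{Quenched almost sure invariance principle}\label{sec:asip}

We use the abstract setting of \cite[Section 2]{DHL}. Thus
$T_\omega\colon M_\omega\to M_{\sigma\omega}$ is a measurable family of maps,
and $\mu_\omega$ is a measurable family of probability measures with
$(T_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. The skew product
$\tau(\omega,x)=(\sigma\omega,T_\omega x)$ preserves
$d\mu=d\mu_\omega\,d\bP(\omega)$. We write $\|\cdot\|_s$ for the norm of
$L^s(\mu)$, and
\[
u_\omega=u(\omega,\cdot),\qquad [u](\omega,\cdot)=[u_\omega]_\omega,\qquad
S_nu=\sum_{k=0}^{n-1}u\circ\tau^k .
\]
The transfer operator $P$ of $(\tau,\mu)$ is given by
$(Pu)_{\sigma\omega}=L_\omega u_\omega$. It contracts every $L^s(\mu)$ and
satisfies $P[u]=[Pu]$ and $P(u\cdot w\circ\tau)=w\,Pu$. Moreover,
$(Pu)\circ\tau^{k+1}$ is the conditional expectation of $u\circ\tau^k$ given
$\tau^{k+1}$, both for $\mu$ and on almost every fibre. In particular, if
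$Pu=0$, then the $u\circ\tau^k$ are reverse martingale differences.

We will use the von Bahr--Esseen inequality \cite{vBE}: if $1\le t\le2$, then
$\bE|\sum D_k|^t\le2\sum\bE|D_k|^t$ for finitely many martingale differences
$D_k$, forward or reverse.

\begin{assumption}\label{ass}
There are $t\in(1,2)$, $b>1$ and $C>0$ such that $\varphi\in L^{2t}(\mu)$,
$[\varphi]=\varphi$, and
\[
\sum_{n\ge1}\|P^n\varphi\|_{2t}<\infty,\qquad
\|P^n\varphi\|_2+\sup_{j\ge0}\bigl\|P^n[\varphi P^j\varphi]\bigr\|_1\le Cn^{-b}
\quad(n\ge1).
\]
\end{assumption}

\begin{remark}\label{rem:hyp}
The hypotheses of \cite[Theorem 9]{DHL} imply Assumption~\ref{ass}, with $t$
equal to the exponent $\tilde s$ of that theorem. There $[\varphi]=\varphi$ and,
for $s\in\{2,2t\}$,
\[
\|\cE^{k,n}_\omega(g_1,g_2)\|_{L^s(\mu_{\sigma^n\omega})}
\le K(\omega)a_{s,n}(1+\|g_1\|_\Lip)(1+\|g_2\|_\Lip),
\]
with $\sum_n a_{2t,n}<\infty$ and $a_{2,n}=O(n^{-b})$ for some $b>1$. In
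addition, $K\in L^p(\bP)$ and
$D(\omega):=1+\|\varphi_\omega\|_\Lip\in L^r(\bP)$, where
$\frac1p+\frac1r<\frac14$. Now
\begin{equation}\label{eq:fibre}
(P^n\varphi)_{\sigma^n\omega}=\cE_\omega^{0,n}(\varphi_\omega,1),\qquad
(P^n[\varphi P^j\varphi])_{\sigma^n\omega}
=\cE_\omega^{j,n}(\varphi_{\sigma^{-j}\omega},\varphi_\omega).
\end{equation}
By H\"older's inequality, $D$ and $KD$ belong to $L^4(\bP)$, and
$KD\cdot D\circ\sigma^{-j}$ is bounded in $L^1(\bP)$ uniformly in $j$.
Integration over $\omega$ gives Assumption~\ref{ass}. The two further
inequalities that \cite{DHL} imposes on $p,r,\tilde s,b$ are not needed.
\end{remark}

\begin{theorem}\label{thm:asip}
Let Assumption~\ref{ass} hold, and put
$\Sigma_{\omega,n}=\|(S_n\varphi)_\omega\|_{L^2(\mu_\omega)}$. Then
$\Sigma^2_{\omega,n}/n$ converges $\bP$-a.e.\ to a constant $\Sigma^2\ge0$. If
$\Sigma^2>0$, then there is $\ve>0$ with the following property. For $\bP$-a.e.\
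$\omega$, some extension of $(M_\omega,\mu_\omega)$ carries a standard Brownian
motion $B$ such that, almost surely,
\[
(S_n\varphi)_\omega-B(\Sigma^2_{\omega,n})=O(n^{1/2-\ve}).
\]
The same holds with $S_{n+1}\varphi$ in place of $S_n\varphi$.
\end{theorem}

Set $G=\sum_{j\ge1}P^j\varphi$ and $H=\varphi+G-G\circ\tau$. Both functions lie
in $L^{2t}(\mu)$. Since $P(\varphi+G)=G$, we have
\begin{equation}\label{eq:gordin}
PH=0,\qquad S_n\varphi=S_nH+G\circ\tau^n-G .
\end{equation}

\begin{lemma}\label{lem:quad}
Let $W=[P(H^2)]$. There is $\ve>0$ such that $S_nW=O(n^{1-\ve})$ $\mu$-a.e.
\end{lemma}

\begin{proof}
Let $\psi=\varphi^2+2\varphi G\in L^t(\mu)$. Expanding the square gives
\[
P(H^2)=P\bigl((\varphi+G)^2\bigr)-G^2=P\psi-(I-P)G^2 .
\]
Hence, for every $\ell\ge1$,
\[
W=P^\ell[\psi]+(I-P)U,\qquad
U=\sum_{j=1}^{\ell-1}P^j[\psi]-[G^2],\qquad \|U\|_t\le C\ell .
\]
The norm $\|P^\ell[\varphi P^j\varphi]\|_1$ is at most $C\ell^{-b}$, and also at
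most $2\|\varphi\|_2\|P^j\varphi\|_2\le Cj^{-b}$. Summing over $j$, we get
$\|P^\ell[\psi]\|_1\le C\ell^{1-b}$. Next, $(I-P)U$ is the sum of
$U-(PU)\circ\tau\in\ker P$ and the coboundary $(PU)\circ\tau-PU$. By the von
Bahr--Esseen inequality,
\[
\|S_nW\|_1\le C\bigl(n\ell^{1-b}+\ell n^{1/t}\bigr).
\]
The choice $\ell=\lceil n^{(1-1/t)/2}\rceil$ yields
$\|S_nW\|_1\le Cn^{1-2\delta}$ for some $\delta>0$.

Fix an integer $w>1/\delta$ and let $n_j=j^w$. Then
$\sum_jn_j^{\delta-1}\|S_{n_j}W\|_1<\infty$, so $S_{n_j}W=O(n_j^{1-\delta})$
a.e. For $n_j\le n<n_{j+1}$, H\"older's inequality and the ergodic theorem for
$|W|^t$ give, a.e.,
\[
|S_nW-S_{n_j}W|\le(n_{j+1}-n_j)^{1-1/t}\bigl(S_{n_{j+1}}|W|^t\bigr)^{1/t}
=O\bigl(n^{1-(1-1/t)/w}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asip}]
Fix a typical $\omega$ and put
$V_n=\sum_{k<n}\mu_{\sigma^k\omega}(H_{\sigma^k\omega}^2)$. By orthogonality,
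$V_n=\|(S_nH)_\omega\|^2_{L^2(\mu_\omega)}$. By the ergodic theorem,
$V_n/n\to\Sigma^2:=\|H\|_2^2$. The Borel--Cantelli lemma shows that an $L^{2t}$
function is $o(n^{1/(2t)})$ along almost every orbit. Applying this to
$\omega\mapsto\|G_\omega\|_{L^2(\mu_\omega)}$ and using \eqref{eq:gordin}, we
find $\Sigma_{\omega,n}-\sqrt{V_n}=O(n^{1/(2t)})$. Therefore
\begin{equation}\label{eq:var}
\Sigma_{\omega,n}^2-V_n=O(n^{1/2+1/(2t)}),
\end{equation}
which proves the first claim. Applying it to $G$ and $\varphi$, we see that
$S_n\varphi$ and $S_{n+1}\varphi$ both equal $S_nH+O(n^{1/(2t)})$ a.e.

On $(M_\omega,\mu_\omega)$ consider the reverse martingale differences
$X_k=(H\circ\tau^{k-1})_\omega$, $k\ge1$. The ergodic theorem for $\sigma$ gives
$\sum_{k\le n}\mu_\omega(|X_k|^{2t})=O(n)$. The conditional variance of $X_k$
minus its variance is $(W\circ\tau^k)_\omega$. Thus Lemma~\ref{lem:quad} allows
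us to apply Lemma~\ref{lem:embed} of Appendix~B. We obtain independent centred
Gaussian variables $Z_k$, with the same variances as the $X_k$, such that
$(S_nH)_\omega-\sum_{k\le n}Z_k=O(n^{1/2-\ve})$ almost surely.

If $\Sigma^2>0$, then $V_n\to\infty$. Interpolation by independent Brownian
bridges produces a Brownian motion with $B(V_n)=\sum_{k\le n}Z_k$. Finally,
\eqref{eq:var}, the Gaussian tail bound and the Borel--Cantelli lemma give
$B(\Sigma^2_{\omega,n})-B(V_n)=O(n^{1/4+1/(4t)}\log n)$. Since $t>1$, all these
errors are $O(n^{1/2-\ve})$ for a small $\ve>0$.
\end{proof}

\section{Quenched memory loss for random LSV maps}\label{sec:lsv}

Let $\beta\colon\Omega\to(0,1]$ be measurable and $T_\omega=T_{\beta(\omega)}$.
Let $m$ be Lebesgue measure on $[0,1]$, let $\cL_\omega$ be the transfer
operator of $T_\omega$ with respect to $m$, and put
$\cL^n_\omega=\cL_{\sigma^{n-1}\omega}\cdots\cL_\omega$. Fix $\gamma\in(0,1)$
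such that
\[
b_0:=\bP(\beta\le\gamma)>0 .
\]
Define $S_n^\pm(\omega)=\#\{0\le j<n:\beta(\sigma^{\pm j}\omega)\le\gamma\}$ and
\[
N(\omega)=\max\Bigl(\{0\}\cup
\bigl\{n\ge1:\min(S_n^+(\omega),S_n^-(\omega))<b_0n/2\bigr\}\Bigr).
\]
The ergodic theorem shows that $N<\infty$ a.e. We write $\var(g)$ for the total
variation of $g$ on $[0,1]$, and $\|g\|_\BV=\sup|g|+\var(g)$.

\begin{theorem}\label{thm:ml}
For $\bP$-a.e.\ $\omega$, the limit
$h_\omega=\lim_{\ell\to\infty}\cL^\ell_{\sigma^{-\ell}\omega}1$ exists in
$L^1(m)$, and the measures $d\mu_\omega=h_\omega\,dm$ are equivariant. There is
$C=C(\gamma,b_0)$ such that, for $\bP$-a.e.\ $\omega$, all $k\ge0$, $n\ge1$, and
all $g_1,g_2$ of bounded variation,
\begin{equation}\label{eq:ml}
\bigl\|\cE^{k,n}_\omega(g_1,g_2)\bigr\|_{L^1(\mu_{\sigma^n\omega})}
\le C\|g_1\|_\BV\|g_2\|_\BV\Bigl(\frac{1+N(\omega)}{n}\Bigr)^{1/\gamma-1}.
\end{equation}
\end{theorem}

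We prove this in Appendix~A.

\begin{remark}
Theorem~\ref{thm:ml} contains \cite[Theorem 24]{DHL}. That result assumes
$\esssup\beta<1$ and uses the same densities $h_\omega$, constructed in
\cite{DGTS}. For small $\ve\in(0,\frac12)$ and $0\le s\le i<j$, it bounds the
$L^1$ norm of $\cE_{\sigma^i\omega}^{i-s,j-i}(g_1,g_2)$ by
\[
C(1+\|g_1\|_\Lip)(1+\|g_2\|_\Lip)
\bigl(1+N_\ve(\sigma^i\omega)\bigr)^{\max(1,\,1/\gamma-1)}(j-i)^{1-1/\gamma},
\]
where $N_\ve$ is the last $n$ at which one of $S_n^\pm/n$ lies outside
$[b_0(1-\ve),b_0(1+\ve)]$, or $0$ if there is none. This follows from
\eqref{eq:ml} at $\sigma^i\omega$, because $N\le N_\ve$ and
$\|g\|_\BV\le\|g\|_\Lip$.
\end{remark}

\begin{corollary}\label{cor:lp}
In the setting of Theorem~\ref{thm:ml}, for every $s\ge1$,
\[
\bigl\|\cE^{k,n}_\omega(g_1,g_2)\bigr\|_{L^s(\mu_{\sigma^n\omega})}
\le C\|g_1\|_\BV\|g_2\|_\BV
\min\Bigl(1,\frac{1+N(\omega)}{n}\Bigr)^{(1/\gamma-1)/s}.
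\]
\end{corollary}

\begin{proof}
Interpolate between \eqref{eq:ml} and
$|\cE_\omega^{k,n}(g_1,g_2)|\le2\sup|g_1|\sup|g_2|$.
\end{proof}

\subsection{Strongly mixing driving process}

Let $\alpha(n)$ be the strong mixing coefficients of the stationary sequence
$(\beta\circ\sigma^i)_{i\in\mathbb Z}$. Suppose that
\begin{equation}\label{eq:mix}
\alpha(n)=O(n^{1-q}\log^{-\iota}n),\qquad \iota>q>2 .
\end{equation}
Shao's theorem \cite[Theorem 1]{Sh} states in particular that the partial sums
$Y_n$ of a bounded centred sequence with this mixing rate satisfy
$\sum_nn^{q-2}\bP(|Y_n|\ge\delta n)<\infty$ for every $\delta>0$.

\begin{corollary}\label{cor:mix}
Under \eqref{eq:mix} we have $\bE N^{q-2}<\infty$, and the following hold.
\begin{itemize}
\item[(a)] If $q\ge2+\frac ps(\frac1\gamma-1)$, then the random factor
$(1+N)^{(1/\gamma-1)/s}$ in Corollary~\ref{cor:lp} belongs to $L^p(\bP)$.
\item[(b)] If $\gamma<\frac13$ and $q>4$, then the conclusion of
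Theorem~\ref{thm:asip} holds for every measurable $\varphi$ with
$[\varphi]=\varphi$ and $\esssup_\omega\|\varphi_\omega\|_\BV<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
The variables $S_n^-$ and $S_n^+$ have the same law, so
$\bP(N=n)\le2\bP(S_n^+<b_0n/2)$. Shao's theorem gives $\bE N^{q-2}<\infty$, and
(a) follows.

For (b), put $c=\min(1/\gamma-1,q-2)>2$. In Corollary~\ref{cor:lp} we may lower
the exponent to $c/s$. Integrating the $s$-th power over $\omega$ and using
\eqref{eq:fibre}, we obtain
\[
\|P^n\varphi\|_s+\sup_{j\ge0}\|P^n[\varphi P^j\varphi]\|_s\le C_sn^{-c/s},
\qquad s\ge1 .
\]
Assumption~\ref{ass} therefore holds with $b=c/2$ and any
$t\in(1,\min(2,c/2))$.
\end{proof}

Part (a) recovers \cite[Corollary 27]{DHL}. Part (b) contains
\cite[Corollary 30]{DHL}, which asks for
$q>2+\frac{2(1-\gamma)^2}{\gamma(1-3\gamma)}$, a threshold that is always at
least $18$.

\section*{Appendix A: Proof of Theorem~\ref{thm:ml}}

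The words \emph{decreasing} and \emph{increasing} are meant in the weak sense.
Fix $\beta\in(0,1]$, and let $T$ denote the left branch of $T_\beta$, extended
to $[0,\frac12]$. A point $x\in[0,1]$ has the two preimages $y=T^{-1}(x)$ and
$\bar y=(1+x)/2$. We define the transfer operator at every $x\in[0,1]$ by
\begin{equation}\label{eq:L}
\cL f(x)=\frac{f(y)}{T'(y)}+\frac{f(\bar y)}2 .
\end{equation}

\subsection*{Step 1: preservation of monotonicity}

For a positive function $h$, write $\lambda_h=-h'/h$. Let $\cD$ be the set of
positive probability densities $h\in C[0,1]\cap C^1(0,1]$ such that
\[
\lambda_h\ \text{is decreasing},\qquad 0\le\lambda_h(x)\le2/x\quad(0<x\le1).
\]
Every $h\in\cD$ is decreasing, and $1\in\cD$.

\begin{lemma}\label{lem:mono}
If $h\in\cD$, then $\cL h\in\cD$, and the operator $Lv=\cL(hv)/\cL h$ maps
decreasing functions to decreasing functions.
\end{lemma}

\begin{proof}
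For $x\in(0,1]$, put $z=(2y)^\beta\in(0,1]$ and $\kappa=T''(y)/T'(y)$. Then
\[
x=y(1+z),\qquad T'(y)=1+z+\beta z,\qquad
x\kappa=\beta z\,\frac{(1+\beta)(1+z)}{1+z+\beta z}\in[\beta z,2\beta z].
\]
Write $\cL h=A+\bar A$, with $A$ and $\bar A$ the two terms of \eqref{eq:L}. We
have
\[
\lambda_A(x)=\frac{\lambda_h(y)+\kappa}{T'(y)},\qquad
\lambda_{\bar A}(x)=\frac{\lambda_h(\bar y)}2 .
\]
Both functions are nonnegative and decreasing, since $T'$ is increasing and
$T''\ge0$ is decreasing for $\beta\le1$. Using
$\lambda_h(y)\ge\lambda_h(\bar y)$ and $1/x\ge1/\bar y\ge\lambda_{\bar A}(x)$,
we get
\begin{align*}
T'(y)\lambda_A(x)&\ge\lambda_h(\bar y)+\beta z/x
\ge(2+\beta z)\lambda_{\bar A}(x)\ge T'(y)\lambda_{\bar A}(x),\\
xT'(y)\lambda_A(x)&\le2x/y+2\beta z=2T'(y).
\end{align*}
Thus $0\le\lambda_{\bar A}\le\lambda_A\le2/x$. In particular $\bar A/A$ is
increasing, and so is the weight $p=\bar A/(A+\bar A)$. Now
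\[
\lambda_{\cL h}=(1-p)\lambda_A+p\lambda_{\bar A},\qquad
Lv(x)=(1-p(x))\,v(y)+p(x)\,v(\bar y).
\]
For decreasing $v$, each of these is an average of two decreasing functions in
which the weight of the smaller function increases. Such an average is
decreasing. The first formula also gives $0\le\lambda_{\cL h}\le2/x$.
\end{proof}

A function of bounded variation is a difference of two decreasing functions
whose variations add up to its own. Since $Lv$ takes its values between
$\inf v$ and $\sup v$, Lemma~\ref{lem:mono} implies
\begin{equation}\label{eq:bv}
\var(Lv)\le\var(v),\qquad\sup|Lv|\le\sup|v| .
\end{equation}

\subsection*{Step 2: memory loss along an arbitrary sequence}

Let $(\beta_k)_{k\in\mathbb Z}$ be any sequence in $(0,1]$, with transfer
operators $\cL_k$ and left inverse branches $y_k$. For $k\le n$, put
\[
\cL_{k,n}=\cL_{n-1}\cdots\cL_k,\qquad
x_{k,n}=y_k\circ\cdots\circ y_{n-1}(1),\qquad
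u_{k,n}=1+\#\{k\le j<n:\beta_j\le\gamma\}.
\]
Thus $x_{n,n}=1$ and $x_{k,n}=y_k(x_{k+1,n})\le x_{k+1,n}$. We claim that
\begin{equation}\label{eq:pre}
x_{k,n}\le C_\gamma u_{k,n}^{-1/\gamma},\qquad
C_\gamma=(2^\gamma-1)^{-1/\gamma}.
\end{equation}
Indeed, suppose that $\beta_j\le\gamma$, and let $y=y_j(x)$ and
$z=(2y)^\gamma\le1$. Then $x\ge y(1+z)$, and by concavity in $z$,
\[
y^{-\gamma}-x^{-\gamma}\ge y^{-\gamma}\bigl(1-(1+z)^{-\gamma}\bigr)
\ge y^{-\gamma}z\,(1-2^{-\gamma})=2^\gamma-1 .
\]
The other inverse branches do not decrease $x^{-\gamma}$. Hence
$x_{k,n}^{-\gamma}\ge(2^\gamma-1)u_{k,n}$, as claimed.

\begin{proposition}\label{prop:seq}
Let $h_0\in\cD$ and $h_n=\cL_{0,n}h_0$. Suppose that, for some $R\ge1$ and
$0<\eta\le1/\gamma$,
\begin{equation}\label{eq:tail}
\int_0^{x_{0,n}}h_0\,dm\le R\,u_{0,n}^{-\eta}\qquad\text{for all }n\ge0 .
\end{equation}
Then there is $C=C(\gamma)$ such that, for all $v$ of bounded variation and all
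$n\ge0$,
\[
\|\cL_{0,n}(h_0v)-m(h_0v)\,h_n\|_{L^1(m)}\le CR\var(v)\,u_{0,n}^{-\eta}.
\]
\end{proposition}

\begin{proof}
By linearity we may assume that $v$ is decreasing with $\var(v)\le1$. By
Lemma~\ref{lem:mono}, every $h_k$ lies in $\cD$ and every
$v_k=\cL_{0,k}(h_0v)/h_k$ is decreasing. Put
\[
f_k=h_k\,\bigl(v_k-v_k(1)\bigr),\qquad\Delta_k=m(f_k)=m(h_0v)-v_k(1).
\]
Then $f_k$ is nonnegative and decreasing, $f_k(1)=0$, and $\Delta_0\le1$. The
norm to be estimated equals $\|f_n-\Delta_nh_n\|_{L^1(m)}\le2\Delta_n$.

With $c_k=\Delta_k-\Delta_{k+1}$, the definitions give
\[
f_{k+1}=\cL_kf_k-c_kh_{k+1}.
\]
Evaluating this at $x=1$, we find
\[
f_k(\tfrac12)=(2+\beta_k)\,c_k\,h_{k+1}(1).
\]
So $c_k\ge0$, and the right branch contributes at most
$\frac12f_k(\frac12)\le\frac32c_kh_{k+1}(1)$ to $\cL_kf_k$. As $h_{k+1}$ is a
decreasing probability density, $h_{k+1}(1)\le\min(h_{k+1},1)$. Consequently,
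\[
f_{k+1}\le y_k'\cdot f_k\circ y_k+\tfrac12c_k .
\]
Integrate this over $[0,x_{k+1,n}]$ and sum over $0\le k<n$. The integrals
telescope, and $f_0\le h_0$, so
\[
\Delta_n\le\int_0^{x_{0,n}}h_0\,dm+\frac12\sum_{k=0}^{n-1}c_k\,x_{k+1,n}.
\]
Let $0\le\ell\le n$. We use $x_{k+1,n}\le x_{\ell,n}$ for $k<\ell$, and
$x_{k+1,n}\le1$ otherwise. The sum is then at most
$x_{\ell,n}+\Delta_\ell-\Delta_n$, whence
\begin{equation}\label{eq:key}
3\Delta_n\le2\int_0^{x_{0,n}}h_0\,dm+x_{\ell,n}+\Delta_\ell .
\end{equation}

Put $\theta=2^{-\gamma}$, and take the least $\ell\ge0$ with
$u_{0,\ell}\ge\theta u_{0,n}$. Then $\ell\le n$ and
$u_{0,\ell}\le\theta u_{0,n}+1$, so that
\[
u_{0,n}^\eta\le2u_{0,\ell}^\eta,\qquad
u_{\ell,n}=u_{0,n}-u_{0,\ell}+1\ge(1-\theta)u_{0,n}.
\]
Multiply \eqref{eq:key} by $u_{0,n}^\eta$ and use \eqref{eq:pre} and
\eqref{eq:tail}. For $E_n=u_{0,n}^\eta\Delta_n$ this gives
\[
3E_n\le2R+C+2\max_{0\le\ell\le n}E_\ell .
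\]
Taking the maximum over a finite initial range of $n$, we conclude that
$E_n\le2R+C$ for all $n$.
\end{proof}

By \eqref{eq:pre}, the proposition applies to the density $1$ with
$\eta=1/\gamma$, at any starting time. Hence
\begin{equation}\label{eq:leb}
\|\cL_{k,n}(v-m(v))\|_{L^1(m)}\le C\var(v)\,u_{k,n}^{-1/\gamma}.
\end{equation}

\begin{remark}
Korepanov and Lepp\"anen \cite[Theorem 1.1(b)]{KL2} obtain the rate
$n^{-1/\gamma}$ for H\"older densities when the lower and upper frequencies of
$\{k:\beta_k\le\gamma\}$ are positive and close to each other. They ask whether
the condition on the upper frequency is necessary. By \eqref{eq:leb}, for
densities of bounded variation it is not.
\end{remark}

\subsection*{Step 3: passage to the random densities}

Take $\omega$ such that $N$ is finite along its orbit. Put
$\beta_k=\beta(\sigma^k\omega)$, $N=N(\omega)$ and $\eta=1/\gamma-1$. Constants
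may now depend on $\gamma$ and $b_0$. For $i\ge N$ and $n\ge0$,
\begin{equation}\label{eq:past}
u_{-i,n}\ge S^-_{i+1}(\omega)+u_{0,n}-1\ge\tfrac{b_0}2\,(i+u_{0,n}).
\end{equation}
For $k\ge-\ell$, let $h_k^{(\ell)}=\cL_{-\ell,k}1\in\cD$. The density
$\cL_{-\ell-1}1$ has variation at most $1$, so \eqref{eq:leb} gives
\[
\|h_0^{(\ell+1)}-h_0^{(\ell)}\|_{L^1(m)}\le Cu_{-\ell,0}^{-1/\gamma},
\]
which is summable in $\ell$ by \eqref{eq:past}. Thus $h_\omega$ exists. In the
same way $h_k^{(\ell)}\to h_{\sigma^k\omega}$ in $L^1(m)$ for every $k$, and
therefore $\cL_\omega h_\omega=h_{\sigma\omega}$.

We next verify \eqref{eq:tail} for $h_0^{(\ell)}$, uniformly in $\ell$. A
decreasing probability density is at most $2$ on $[\frac12,1]$, so
\[
h^{(\ell)}_{k+1}\le y_k'\cdot h^{(\ell)}_k\circ y_k+1 .
\]
Integrate over $[0,x_{k+1,n}]$ and sum over $-\ell\le k<0$. Writing $u=u_{0,n}$
and using \eqref{eq:pre} and \eqref{eq:past}, we obtain
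\[
\int_0^{x_{0,n}}h_0^{(\ell)}\,dm\le\sum_{i=0}^{\ell}x_{-i,n}
\le CNu^{-1/\gamma}+C\sum_{i\ge0}(i+u)^{-1/\gamma}
\le C\Bigl(1+\frac Nu\Bigr)u^{-\eta}.
\]
If $u<N$, we use instead that the integral is at most $1\le(N/u)^\eta$. In
either case \eqref{eq:tail} holds with $R=C(1+N)^\eta$.

Finally, let $\ell\ge k\ge0$ and
$f^{(\ell)}=g_2\,\cL_{-k,0}(g_1h^{(\ell)}_{-k})$. Applying \eqref{eq:bv} $k$
times and then the product rule, we see that $v=f^{(\ell)}/h_0^{(\ell)}$
satisfies $\var(v)\le\|g_1\|_\BV\|g_2\|_\BV$. Proposition~\ref{prop:seq} yields
\[
\|\cL_{0,n}f^{(\ell)}-m(f^{(\ell)})\,h_n^{(\ell)}\|_{L^1(m)}
\le C\|g_1\|_\BV\|g_2\|_\BV(1+N)^\eta\,u_{0,n}^{-\eta}.
\]
Since $h_{\sigma\omega}L_\omega g=\cL_\omega(h_\omega g)$, the function on the
left converges in $L^1(m)$ to $h_{\sigma^n\omega}\,\cE_\omega^{k,n}(g_1,g_2)$ as
$\ell\to\infty$. For $n>N$ we have $u_{0,n}\ge b_0n/2$, and \eqref{eq:ml}
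follows. For $n\le N$ it follows from the trivial bound
$2\sup|g_1|\sup|g_2|$. \qed

\section*{Appendix B: An auxiliary lemma on reverse martingales}

We use the embedding theorem of Scott and Huggins \cite[Theorem 2]{SH} in the
following form. Let $(\xi_k)_{k\ge1}$ be reverse martingale differences for a
decreasing filtration $(\cG_k)$, with $\sum\bE\xi_k^2<\infty$. Then some
extension of the probability space carries a standard Brownian motion $B$, a
decreasing filtration $\cH_k\supset\cG_k$, and $\cH_k$-measurable times
$\rho_k\downarrow0$ such that, for $t>1$,
\begin{gather*}
\sum_{k\ge n}\xi_k=B(\rho_n),\qquad
\bE[\rho_k-\rho_{k+1}\mid\cH_{k+1}]=\bE[\xi_k^2\mid\cG_{k+1}],\\
\bE(\rho_k-\rho_{k+1})^t\le C_t\,\bE|\xi_k|^{2t}.
\end{gather*}

\begin{lemma}\label{lem:embed}
Let $(X_k)_{k\ge1}$ be reverse martingale differences for $(\cG_k)$, and put
$v_k=\bE X_k^2$. Suppose that, for some $t\in(1,2)$ and $0<\ve<1-1/t$,
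\[
\sum_{k\le n}\bE|X_k|^{2t}=O(n),\qquad
\sum_{k\le n}\bigl(\bE[X_k^2\mid\cG_{k+1}]-v_k\bigr)=O(n^{1-\ve})\quad\text{a.s.}
\]
Then some extension carries independent $Z_k\sim\mathcal N(0,v_k)$ such that
$\sum_{k\le n}(X_k-Z_k)=O(n^{1/2-\ve/4})$ a.s.
\end{lemma}

\begin{proof}
Since $\sum_{k\le n}v_k=O(n)$, the numbers $d_n=\sum_{k\ge n}v_k/k^2$ are
finite. Apply the embedding to $\xi_k=X_k/k$, and let
\[
D_k=k^2(\rho_k-\rho_{k+1})-\bE[X_k^2\mid\cG_{k+1}].
\]
These are reverse martingale differences for $(\cH_k)$, with
$\sum_{k\le n}\bE|D_k|^t=O(n)$. As $(1-\ve)t>1$, the von Bahr--Esseen inequality
shows that $\sum_kk^{\ve-1}D_k$ converges in $L^t$. Its tails form a reverse
martingale, so it also converges a.s. Kronecker's lemma and the second
hypothesis give
\[
\sum_{k\le n}\bigl(k^2(\rho_k-\rho_{k+1})-v_k\bigr)=O(n^{1-\ve})\quad\text{a.s.}
\]
Summation by parts against the weights $k^{-2}$ yields
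$\rho_n-d_n=O(n^{-1-\ve})$. Brownian paths are locally H\"older continuous of
every order below $\frac12$, and hence
\[
e_n:=B(\rho_n)-B(d_n)=O(n^{-1/2-\ve/4})\quad\text{a.s.}
\]
The variables $Z_k=k\,(B(d_k)-B(d_{k+1}))$ are independent with laws
$\mathcal N(0,v_k)$, and
\[
\sum_{k\le n}(X_k-Z_k)=\sum_{k\le n}k(e_k-e_{k+1})
=\sum_{k\le n}e_k-ne_{n+1}=O(n^{1/2-\ve/4}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHNTV} R. Aimino, H. Hu, M. Nicol, A. T\"or\"ok and S. Vaienti,
\emph{Polynomial loss of memory for maps of the interval with a neutral fixed
point}, Discrete Contin. Dyn. Syst. 35 (2015), 793--806.

\bibitem{vBE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th
absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist.
36 (1965), 299--303.

\bibitem{BBR} W. Bahsoun, C. Bose and M. Ruziboev, \emph{Quenched decay of
correlations for slowly mixing systems}, Trans. Amer. Math. Soc. 372 (2019),
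6547--6587.

\bibitem{CL} H. Cui and J. Lepp\"anen, \emph{Exponential loss of memory for
random Lasota--Yorke convex maps with local average expansion},
arXiv:2610.25037.

\bibitem{CM} C. Cuny and F. Merlev\`ede, \emph{Strong invariance principles with
rate for ``reverse'' martingale differences and applications}, J. Theoret.
Probab. 28 (2015), 137--183.

\bibitem{DGM} J. Dedecker, S. Gou\"ezel and F. Merlev\`ede, \emph{Some almost
sure results for unbounded functions of intermittent maps and their associated
Markov chains}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010), 796--821.

\bibitem{DGTS} D. Dragi\v cevi\'c, C. Gonz\'alez-Tokman and J. Sedro,
\emph{Linear response for random and sequential intermittent maps},
arXiv:2410.09494.

\bibitem{DHL} D. Dragi\v cevi\'c, Y. Hafouta and J. Lepp\"anen, \emph{Decay of
correlations and limit theorems for random intermittent maps}, arXiv:2511.02359.

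\bibitem{Gor} M. I. Gordin, \emph{The central limit theorem for stationary
processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.

\bibitem{Gou} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of
correlations}, Israel J. Math. 139 (2004), 29--65.

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne,
\emph{Martingale-coboundary decomposition for families of dynamical systems},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 859--885.

\bibitem{KL1} A. Korepanov and J. Lepp\"anen, \emph{Loss of memory and moment
bounds for nonstationary intermittent dynamical systems}, Comm. Math. Phys. 385
(2021), 905--935.

\bibitem{KL2} A. Korepanov and J. Lepp\"anen, \emph{Improved polynomial rates of
memory loss for nonstationary intermittent dynamical systems}, arXiv:2410.20994.

\bibitem{KW} A. Korepanov and Y. Wei, \emph{Rates of memory loss for infinite
measure preserving intermittent maps}, arXiv:2612.12807.

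\bibitem{KWW} A. Korepanov, Y. Wei and C. Wormell, \emph{Rigorous and effective
numerics for Liverani--Saussol--Vaienti maps}, arXiv:2610.01879.

\bibitem{LY} A. Lasota and J. A. Yorke, \emph{Exact dynamical systems and the
Frobenius--Perron operator}, Trans. Amer. Math. Soc. 273 (1982), 375--384.

\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic
approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999), 671--685.

\bibitem{SH} D. J. Scott and R. M. Huggins, \emph{On the embedding of processes
in Brownian motion and the law of the iterated logarithm for reverse
martingales}, Bull. Austral. Math. Soc. 27 (1983), 443--459.

\bibitem{Sh} Q.-M. Shao, \emph{Complete convergence for $\alpha$-mixing
sequences}, Statist. Probab. Lett. 16 (1993), 279--287.

\bibitem{Su} Y. Su, \emph{Almost surely invariance principle for non-stationary
and random intermittent dynamical systems}, Discrete Contin. Dyn. Syst. 39
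(2019), 6585--6597.

\bibitem{W} Q. Wang, \emph{Strong Borel--Cantelli laws and clusters of visits
for random intermittent maps}, arXiv:2611.03010.

\bibitem{Y} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J.
Math. 110 (1999), 153--188.

\end{thebibliography}

\end{document}
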